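\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}

\title{Doubly exponential bounds for monochromatic three-dimensional corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian group with $|G|\ge 2^{2^{Cr}}$, where $C$ is an absolute constant. We prove that every $r$-coloring of $G^3$ contains a monochromatic set
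\[\{(x,y,z),\ (x+d,y,z),\ (x,y+d,z),\ (x,y,z+d)\},\qquad d\ne0.\]
This removes one exponential from a bound of Jaber, Liu, Lovett, Ostuni, and Sawhney. We deduce doubly exponential bounds for monochromatic squares and all other four-point patterns, and a lower bound of $\log\log\log N-O(1)$ on the nondeterministic complexity of \textsf{Exactly-N} for four players in the Number-on-Forehead model. The main tool is a version of the quasipolynomial corners theorem which can be iterated against an adversary.
\end{abstract}

\maketitle

\section{Introduction}

Gallai's theorem states that every finite coloring of $\mathbb{Z}^n$ contains a monochromatic homothetic copy of any given finite pattern. It suffices to prove this for \emph{corners}
\[\{a,\ a+de_1,\ \dots,\ a+de_k\},\]
since every pattern with $k+1$ points is an affine image of the $k$-dimensional corner. The same is true of the density version, the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK78}.

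The quantitative theory is most developed for $k=2$. Graham and Solymosi \cite{GS06} found a monochromatic corner in every $r$-coloring of a grid with side $2^{2^{O(r)}}$. Shkredov \cite{Shk06} proved that corner-free subsets of $[N]^2$ have density $(\log\log N)^{-\Omega(1)}$. Both bounds are of doubly exponential type. Building on the work of Kelley and Meka \cite{KM23} on three-term progressions, Jaber, Liu, Lovett, Ostuni, and Sawhney \cite{JLLOS} improved the density to $\exp(-(\log N)^{\Omega(1)})$.

By inserting their theorem into the argument of Graham and Solymosi, the authors of \cite{JLLOS} also reached the coloring problem for $k=3$. They showed that a group whose size is triply exponential in the number of colors suffices \cite[Corollary~1.2]{JLLOS}. We obtain in three dimensions a bound of the same shape as the planar bound of Graham and Solymosi.

\begin{theorem}\label{thm:main}
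There is a constant $C$ with the following property. If $r\ge2$ and $G$ is a finite abelian group with $|G|\ge2^{2^{Cr}}$, then for every $r$-coloring of $G^3$ there are $x,y,z,d\in G$ with $d\neq0$ for which
\[(x,y,z),\quad(x+d,y,z),\quad(x,y+d,z),\quad(x,y,z+d)\]
receive the same color.
\end{theorem}

\begin{corollary}\label{cor:patterns}
There is a constant $C$ such that the following holds for every four-point set $\mathcal{P}\subseteq\mathbb{Z}^n$, with some $C_{\mathcal P}>0$. If $N\ge C_{\mathcal P}2^{2^{Cr}}$, then every $r$-coloring of $[N]^n$ contains a monochromatic set $a+d\mathcal{P}$ with $a\in\mathbb{Z}^n$ and $d\in\mathbb{Z}\setminus\{0\}$. In particular, this holds for axis-parallel squares.
\end{corollary}

These results follow from a strengthening of the planar density theorem. For $A\subseteq G^2$ and $d\in G$, put
\[A^{[d]}=\{(x,y):(x,y),(x+d,y),(x,y+d)\in A\}.\]
The \emph{$(T,r)$-corner game} is played by Cutter and Builder, starting from $A_0=G^2$. In round $t=1,\dots,T$:
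\begin{enumerate}
\item Cutter chooses $A_t'\subseteq A_{t-1}$ with $|A_t'|\ge|A_{t-1}|/r$, and a set $Z_t\subseteq G$ with $|Z_t|\le T$.
\item Builder chooses $d_t\in G\setminus Z_t$ and a nonempty set $A_t\subseteq(A_t')^{[d_t]}$.
\end{enumerate}
Builder wins if she can make all $T$ moves.

\begin{theorem}\label{thm:game}
There is a constant $C$ such that, for all $T\ge1$ and $r\ge2$, Builder has a winning strategy in the $(T,r)$-corner game on any finite abelian group with
\[\log|G|\ge(2^T\log r)^C.\]
\end{theorem}

The case $T=1$, $Z_1=\{0\}$ is the main theorem of \cite{JLLOS}, apart from the value of the exponent. Iterating the counting form of that theorem requires $\log|G|\ge(2\log r)^{C^T}$. In Theorem~\ref{thm:game} the exponent of $\log r$ does not depend on the number of rounds.

Our results stop short of the main quantitative goals in this area. We prove no density bound in three dimensions and no coloring bound in four. For cyclic groups, Behrend's construction \cite{Beh46} only shows that $|G|\ge\exp(\Omega(\log^2r))$ is necessary in Theorem~\ref{thm:main}.

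\subsection{Applications to communication complexity}
In the Number-on-Forehead model of Chandra, Furst, and Lipton \cite{CFL83}, each player sees every input except their own. In the problem \textsf{Exactly-N} the inputs lie in $[N]$, and the players must decide whether their sum is $N$. For three players, the best lower bound before \cite{JLLOS} was $\Omega(\log\log\log N)$; see \cite{LPS19}. For four players, \cite[Corollary~1.8]{JLLOS} gives $\Omega(\log\log\log\log N)$. We improve this exponentially.

\begin{corollary}\label{cor:nof}
Every nondeterministic four-player Number-on-Forehead protocol for \textsf{Exactly-N} has cost at least $\log\log\log N-O(1)$.
\end{corollary}

Much stronger nondeterministic lower bounds are known for other explicit functions of constant randomized complexity \cite{KLM24,Sep26}.

\subsection{Organization of the paper}
Section~\ref{sec:overview} outlines the argument and fixes the parameters. Section~\ref{sec:tools} states the two theorems that we take from \cite{JLLOS} and prepares the other tools. Section~\ref{sec:pseudo} contains the pseudorandomization and Section~\ref{sec:increment} the density increment. The results above are deduced in Section~\ref{sec:finish}.

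\section{Overview of the Proof}\label{sec:overview}

\subsection{The argument of Graham and Solymosi}
Slice $G^3$ into the planes $x+y+z=c$. Three points of a three-dimensional corner form a planar corner in one slice, and the fourth lies in another. Suppose that there is no monochromatic corner, and that $A$ is a red subset of one slice. Then $A^{[d]}$, viewed in the slice at distance $d\ne0$, has no red point. Repeating this inside $A^{[d]}$ excludes one more color in each round. Thus Theorem~\ref{thm:main} follows from a win for Builder in the $(r,r)$-corner game.

The corners theorem provides $d$ for which the logarithm of the inverse density of $A^{[d]}$ is polynomial in that of $A$. Paying this polynomial $r$ times is the source of the third exponential in \cite{JLLOS}.

\subsection{Three densities}
We keep $A$ inside a container of the type introduced in \cite{JLLOS},
\[S(X,Y,D)=\{(x,y)\in X\times Y:x+y\in D\},\]
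and measure its size in three ways.

\begin{definition}
A \emph{position} is a tuple $(A,X,Y,D,B)$, where $X,Y,D\subseteq G$, the set $A\subseteq S(X,Y,D)$ is nonempty, and $B$ is a Bohr set. Its \emph{densities} are
\[\alpha=\frac{|A|}{|S(X,Y,D)|},\qquad\kappa=\frac{|A|}{|X||Y|},\qquad\lambda=\frac{|A|}{|X+B||Y+B|}.\]
\end{definition}

Thus $1\ge\alpha\ge\kappa\ge\lambda$. Containers are closed under Builder's operation. Writing $X_d=X\cap(X-d)$, and similarly for $Y$ and $D$, we have
\begin{equation}\label{eq:closed}
S(X,Y,D)^{[d]}=S(X_d,Y_d,D_d).
\end{equation}
We show that Builder can move while replacing $\alpha$ by $\Omega(\alpha^3)$. The polynomial losses are still present, but they pass in only one direction. Up to constant factors in each round, $\log(1/\kappa)$ grows by a polynomial in $\log(1/\alpha)$, then $\log(1/\lambda)$ grows by a polynomial in $\log(1/\kappa)$, and the rank of $B$ grows by a polynomial in $\log(1/\lambda)$. None of these quantities is ever replaced by a power of itself.

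\subsection{Relation to earlier arguments}
The alternation of density increments with pseudorandomization is due to Shkredov \cite{Shk06}. From \cite{JLLOS} we take the asymmetric treatment of $D$, the recursive decomposition of $X\times Y$, the logarithmic potential used to flatten $D$, and the local parametrization of corners. What has to be added is an iteration which starts from an arbitrary position and ends at a new position inside $A^{[d]}$, with all three densities under control.

Two choices make this iteration short. First, $\alpha$ is measured against the true size of the container, so every localization is an averaging argument. Second, the absence of an increment is recorded in a single linear inequality, \eqref{eq:noinc}, which covers all the types of increment that are treated separately in \cite[Section~7]{JLLOS}.

\subsection{Notation}
Logarithms are to base $2$, except for $\ln$. Averages over finite sets are uniform. The \emph{density} of $X$ on $E$ is $\mu_E(X)=|X\cap E|/|E|$.

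\textbf{Parameters.} Put $\theta=10^{-6}$, and let $\eps>0$ be a sufficiently small absolute constant. Let $\ell$ be an integer which is sufficiently large in terms of $\eps$, and set
\[m=\ell^6,\qquad q=m^4,\qquad P=q^{2C_*+1},\qquad Q=P^3,\qquad R=P^9,\qquad\gamma=2^{-P}.\]
Here $C_*$ is the absolute constant in Theorem~\ref{thm:sift}. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\eps$ but not on $\ell$. We write $o(1)$ for a quantity bounded in absolute value by a function of $\eps$ which tends to zero with $\eps$. Errors of size $O(\gamma)$ are negligible compared with every density that occurs.

\section{Bohr Sets and Sifting}\label{sec:tools}

\subsection{Bohr sets}
Given a nonempty set $\Gamma$ of homomorphisms $G\to\mathbb{R}/\mathbb{Z}$ and $0<\rho\le1$, the \emph{Bohr set} with rank $\rk B=|\Gamma|$ and radius $\rad B=\rho$ is
\[B=\{x\in G:\|\xi(x)\|_{\mathbb{R}/\mathbb{Z}}\le\rho\text{ for all }\xi\in\Gamma\}.\]
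Its dilate $cB$ has the same frequencies and radius $c\rho$. We call $B$ \emph{regular} if $\big||(1+c)B|/|B|-1\big|\le100|c|\rk B$ whenever $|c|\le1/(100\rk B)$. We have $|B|\ge(\rad B)^{\rk B}|G|$, and $cB$ is regular for some $c\in[1/2,1]$ \cite[Lemmas~4.20 and~4.25]{TV10}.

A Bohr set $B'\subseteq B$ is a \emph{$t$-refinement} of $B$ if $\rk B'\le\rk B+t$ and $\rad B'\ge2^{-t}\rad B$. A \emph{chain} is a sequence of regular Bohr sets $B_0,B_1,\dots$ with $B_{i+1}=c_iB_i$ and $c_i\in[2^{-Q-1},2^{-Q}]$. Every regular Bohr set begins a chain. A position is \emph{admissible} if
\[\alpha\ge2^{-\ell},\qquad\kappa\ge2^{-m},\qquad\lambda\ge2^{-q},\qquad\rk B\le R^4,\qquad\rad B\ge2^{-R^4}.\]

All Bohr sets arising in the proof have rank at most $2R^4$ and radius at least $2^{-2R^4}$, and we assume this of all chains. For such a regular $B$ we have $|B+2^{-Q}B|\le(1+\gamma)|B|$. Moreover, translating a uniform element of $B$ by a sum of boundedly many elements of $2^{-Q}B$ changes its law by $O(\gamma)$ in total variation. We refer to this as \emph{shift invariance}.

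\subsection{Upper bounds on rectangles}
Our first input is a Bohr set form of the theorem of Kelley and Meka; see also \cite{FHHK24}.

\begin{theorem}[{\cite[Theorem~6.16]{JLLOS}}]\label{thm:km}
There is $C=C(\eps)$ for which the following holds. Let $\eps\le\eps'<1/2$ and $k\ge1$. Let $B,B'$ be regular Bohr sets with the same $n$ frequencies and $\rad B'\le\eta\rad B$, where $\eta\le n^{-2}2^{-Ck^2}$. Let $f,\phi:B\to[0,1]$ and $g:B'\to[0,1]$ have means at least $2^{-k}$, and extend $\phi$ by zero. Suppose that
\[\E_{u\in B,\,w\in B'}f(u)g(w)\phi(u+w)\ge(1+\eps')\E f\,\E g\,\E\phi.\]
Then $\phi$ has mean at least $(1+\eps'/2)\E\phi$ on a translate of a regular Bohr set $B''\subseteq B$ with $\rk B''\le n+Ck^8$ and $\rad B''\ge n^{-4}\eta2^{-Ck^2}\rad B'$.
\end{theorem}

We need a consequence which applies even where a set is sparser than usual.

\begin{lemma}\label{lem:upper}
Let $B_0,\dots,B_3$ be a chain and $2^{-2q}\le\tau\le1$. Suppose that $X$ has density at most $\tau$ on all translates of all regular $R$-refinements of $B_0$. Let $1\le i<j\le3$, $t\in G$, and $\rho=\mu_{t+B_i}(X)$. Then for all $f:B_i\to[0,1]$ and $g:B_j\to[0,1]$, and either choice of each sign,
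\[\E_{u\in B_i,\,w\in B_j}f(u)g(w)\one_X(t\pm u\pm w)\le(2\tau-\rho+10\eps\tau)\E f\,\E g+O(\gamma).\]
In particular, the left side is at most $3\tau\E f\,\E g+O(\gamma)$.
\end{lemma}

\begin{proof}
Bohr sets are symmetric, so we may take both signs positive. We may also assume that $\E f,\E g\ge\gamma$. Let $\phi(z)=(\one_X(t+z)+9\tau)/10$ for $z\in B_i$, and let $\phi$ vanish elsewhere. The mean of $\phi$ on any translate of a regular $R$-refinement of $B_0$ is at most $\tau$. Put
\[\eps'=\eps+\frac{2(\tau-\rho)}{\rho+9\tau}.\]
Since $0\le\rho\le\tau$, we have $\eps\le\eps'<1/2$ and $(1+\eps'/2)\E_{B_i}\phi>\tau$.

With $k=P$ and $\eta=2^{-Q}$, the Bohr set in the conclusion of Theorem~\ref{thm:km} would be an $R$-refinement of $B_0$. That conclusion is therefore impossible, and
\[\E f(u)g(w)\phi(u+w)\le(1+\eps')\frac{\rho+9\tau}{10}\E f\,\E g.\]
We have $u+w\in B_i$ with probability $1-O(\gamma)$. Multiplying by $10$ and subtracting $9\tau\E f\,\E g$ gives the result.
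\end{proof}

\subsection{Grid norms}
For $F:U\times W\to[0,\infty)$, the grid norm of Kelley, Lovett, and Meka \cite{KLM24} is defined by
\[\|F\|_{G(2,k)}^{2k}=\E_{u,u'\in U}\Big(\E_{w\in W}F(u,w)F(u',w)\Big)^k.\]
A set $\mathcal{T}\subseteq U\times W$ is \emph{$(\tau,\gamma')$-spread} if $\E f(u)g(w)\one_{\mathcal T}(u,w)\le\tau\E f\,\E g+\gamma'$ for all $[0,1]$-valued $f$ and $g$. Our second input is relative sifting, which we state for a fixed accuracy.

\begin{theorem}[{\cite[Theorem~3.5]{JLLOS}}]\label{thm:sift}
There is an absolute integer $C_*\ge1$ for which the following holds. Let $k\ge2$, $0<\beta\le1/2$, and $0<\tau<1$. Let $\mathcal{T}\subseteq U\times W$ be $(\tau,\gamma')$-spread, where
\[\log(1/\gamma')\ge\big(k\log(2/\beta)\log(2/\tau)\big)^{C_*}.\]
If $F:U\times W\to[0,1]$ is supported on $\mathcal{T}$ and $\|F\|_{G(2,k)}\ge\beta\tau$, then there are $f:U\to[0,1]$ and $g:W\to[0,1]$ such that
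\[\E F(u,w)f(u)g(w)\ge(1-\theta/3)\beta\tau\E f\,\E g,\]
with $\E f\ge2^{-C_*k^2\log^2(1/\beta)}$ and $\E g\ge2^{-C_*\log^2(1/\beta)}$.
\end{theorem}

It is essential that neither lower bound depends on $\tau$, and that the one for $g$ does not depend on $k$. We also use the following form of the decoupling and spectral positivity arguments of \cite{KM23,KLM24}.

\begin{lemma}\label{lem:product}
Let $0<\sigma\le1/10$, let $p$ be a positive even integer, and put $k=\lceil p/\sigma\rceil$. Let $F_1:U\times W\to[0,\infty)$ and $F_2:V\times W\to[0,\infty)$. Suppose that all rows $F_1(u,\cdot)$ and $F_2(v,\cdot)$ have mean at least $1-\sigma$, and that $\|F_i\|_{G(2,k)}\le1+\sigma$ for $i=1,2$. Then
\[\E_{w\in W}F_1(u,w)F_2(v,w)\ge1-10^5\sigma\]
for all but a $2^{-p}$ fraction of the pairs $(u,v)$.
\end{lemma}

\begin{proof}
Divide each row of $F_i$ by its mean, and write the result as $1+H_i$. Put $K_i(u,u')=\E_wH_i(u,w)H_i(u',w)$. All moments of $K_i$ are nonnegative, because
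\[\E K_i^j=\E_{w_1,\dots,w_j}\Big(\E_u\prod_{n=1}^jH_i(u,w_n)\Big)^2.\]
The rows of $H_i$ have mean zero, so
\[\sigma^{-p}\E K_i^p\le\binom kp\E K_i^p\le\E(1+K_i)^k=\|1+H_i\|_{G(2,k)}^{2k}\le\Big(\frac{1+\sigma}{1-\sigma}\Big)^{2k}\le e^{10p}.\]
Expanding the power and applying Cauchy--Schwarz in $w_1,\dots,w_p$ gives
\[\E_{u,v}\Big(\E_wH_1(u,w)H_2(v,w)\Big)^p\le(\E K_1^p\,\E K_2^p)^{1/2}\le(e^{10}\sigma)^p.\]
By Markov's inequality, $\E_w(1+H_1)(1+H_2)\ge1-2e^{10}\sigma$ outside a $2^{-p}$ fraction of the pairs. Restoring the row means proves the lemma.
\end{proof}

\section{Pseudorandomization}\label{sec:pseudo}

\subsection{Flat configurations}
A \emph{configuration} consists of a set $A\subseteq S=S(X,Y,D)$, a chain $B_0,\dots,B_3$, points $x_0,y_0\in G$, and numbers $\tau_X,\tau_Y\in(0,1]$, subject to the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} We have $X\subseteq x_0+B_0$ and $|X|\ge(1-\eps)\tau_X|B_0|$. The density of $X$ is at most $\tau_X$ on all translates of all regular $R$-refinements of $B_0$. The same holds for $Y$, $y_0$, and $\tau_Y$.
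\item\label{c2} We have $|A|\ge2^{-2q}|B_0|^2$.
\end{enumerate}
In particular $\tau_X,\tau_Y\ge2^{-2q}$, so Lemma~\ref{lem:upper} applies to both $X$ and $Y$. A \emph{base point} is a uniformly random $(x,y)\in(x_0+B_0)\times(y_0+B_0)$. We define $\alpha$ and $\kappa$ as for a position, and put
\[a=\frac{|A|}{|B_0|^2},\qquad s=\frac{|S|}{|B_0|^2},\qquad h(z)=\mu_{z+B_2}(D),\qquad\delta=\E h(x+y),\qquad M=\tau_X\tau_Y\delta.\]
The configuration is \emph{flat} if
\begin{equation}\label{eq:flat}
\E|h(x+y)-\delta|\le\eps\delta.
\end{equation}

\begin{lemma}\label{lem:crude}
Every configuration satisfies $s\le4M$ and $\kappa\le5\alpha\delta$.
\end{lemma}

\begin{proof}
By shift invariance and Lemma~\ref{lem:upper},
\[s=\E_{x,y}\ \E_{v\in B_1,\,w\in B_2}\one_X(x-v+w)\one_Y(y+v)\one_D(x+y+w)+O(\gamma)\le3M+O(\gamma).\]
As $s\ge2^{-2q}$, this gives $s\le4M$. Hence $\kappa\le\alpha s/((1-\eps)^2\tau_X\tau_Y)\le5\alpha\delta$.
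\end{proof}

The aim of this section is the following.

\begin{proposition}\label{prop:pseudo}
Let $(A,X,Y,D,B)$ be an admissible position with densities $\alpha,\kappa,\lambda$. There is a flat configuration whose set $A'$ is contained in $A$, whose Bohr set $B_0$ is an $(R^3/2)$-refinement of $B$, and which satisfies
\[\alpha'\ge(1-\eps/4)\alpha,\qquad\kappa'\ge\eps\kappa/8,\qquad a'\ge2^{-O(m^2)}\lambda.\]
\end{proposition}

\subsection{Decomposing one set}
For the rest of the section put $\eta=2^{-3m}$.

\begin{lemma}\label{lem:pieces}
Let $X$ be nonempty, $B$ a Bohr set, $\nu=|X|/|X+B|$, and $t\ge1$. All but at most $\eta|X|$ elements of $X$ can be partitioned into pieces $X_i$ with the following properties. Each $X_i$ lies in a translate of a regular $O(t\log(2/(\eta\nu)))$-refinement $B^{(i)}$ of $B$. Its density $\rho_i$ there is at least $\eta\nu$, and its density on any translate of any regular $t$-refinement of $B^{(i)}$ is at most $(1+\eps^2)\rho_i$.
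\end{lemma}

\begin{proof}
Suppose that the set $X^*$ of unassigned elements has size greater than $\eta|X|$. Let $B'=cB$ be regular, with $c\in[1/2,1]$. The densities $\mu_{z+B'}(X^*)$ sum to $|X^*|$ and vanish unless $z\in X+B$, so one of them is at least $\eta\nu$.

Starting there, pass to a translate of a regular $t$-refinement whenever this multiplies the density of $X^*$ by more than $1+\eps^2$. This happens $O(\log(2/(\eta\nu)))$ times. Take the part of $X^*$ in the last translate as the next piece, and repeat.
\end{proof}

We call $t$ the \emph{depth} of the decomposition.

\subsection{Proof of Proposition~\ref{prop:pseudo}}
Choose a uniformly random point of $X\times Y$. We reveal information about it in stages. Each stage begins with a triple $(X,Y,B)$, and conditionally on the past the point is uniform in the current rectangle $X\times Y$. The set $D$ never changes. A stage has three steps.

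\begin{enumerate}
\item Apply Lemma~\ref{lem:pieces} to $X$ and $B$ with depth $R^2$. Reveal the piece $X^1\subseteq t_X+B_X$ containing the first coordinate, and abort if there is none. Put $\tau_X=\min\{1,(1+\eps^2)|X^1|/|B_X|\}$.
\item Do the same for $Y$, using the Bohr set $2^{-Q}B_X$ and depth $2R$. This gives $Y^1\subseteq t_Y+B_Y$ and $\tau_Y$.
\item Take a chain $\Lambda_0=B_Y,\Lambda_1,\Lambda_2,\dots$, and choose $j$ uniformly from $\{2,5,\dots,3m^2-1\}$. Add independent uniform elements of $\Lambda_j$ to the two coordinates, and reveal the result $(x_0,y_0)$. The new sides are $X^2=X^1\cap(x_0+\Lambda_j)$ and $Y^2=Y^1\cap(y_0+\Lambda_j)$.
\end{enumerate}

Write $h_i(z)=\mu_{z+\Lambda_i}(D)$ and $\delta_j(z)=\E_{u,v\in\Lambda_j}h_{j+2}(z+u+v)$. We abort if $|X^2|<\eta\tau_X|\Lambda_j|$ or $|Y^2|<\eta\tau_Y|\Lambda_j|$. We stop with \emph{success} if
\begin{gather}
|X^2|\ge(1-\eps)\tau_X|\Lambda_j|,\qquad|Y^2|\ge(1-\eps)\tau_Y|\Lambda_j|,\label{eq:succ1}\\
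\E_{u,v\in\Lambda_j}|h_{j+2}(z+u+v)-\delta_j(z)|\le\tfrac{\eps}{2}\big(\delta_j(z)+2^{-2m}\big),\qquad z=x_0+y_0.\label{eq:succ2}
\end{gather}
Otherwise the next stage begins with $(X^2,Y^2,\Lambda_{j+1})$. We allow at most $2m$ stages.

\smallskip\noindent\textbf{Sizes and ranks.}
Let $\omega=|X||Y|/(|X+B||Y+B|)$ at the start of a stage. Initially $\omega=\lambda/\kappa\ge2^{-q}$. If the stage does not abort, then $|X^2||Y^2|\ge\eta^4\omega|\Lambda_j|^2$, and the next value of $\omega$ is at least $\eta^4\omega/4$. Therefore at every stage which does not abort,
\begin{equation}\label{eq:sides}
\frac{|X^2||Y^2|}{|\Lambda_j|^2}\ge2^{-O(m^2)}\frac{\lambda}{\kappa}.
\end{equation}
Also, the logarithm in Lemma~\ref{lem:pieces} is always $O(q)$. Thus $B_X$ is an $O(qR^2)$-refinement of the current $B$, the set $B_Y$ is an $O(qR)$-refinement of $B_X$, and $\Lambda_j$ is an $R$-refinement of $B_Y$.

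It follows that every $R$-refinement of $\Lambda_j$ is a $2R$-refinement of $B_Y$ and an $R^2$-refinement of $B_X$. So $X^1$ and $Y^1$ have densities at most $\tau_X$ and $\tau_Y$ on all translates of regular $R$-refinements of $\Lambda_j$. Over all stages we make an $O(mqR^2)$-refinement, which is an $(R^3/2)$-refinement.

\smallskip\noindent\textbf{The sides usually keep their density.}
Condition on the first two steps and on $j$. The point $x_0$ takes the value $z$ with probability $\rho(z)/|X^1|$, where $\rho(z)=\mu_{z+\Lambda_j}(X^1)\le\tau_X$. It lies in $E=t_X+B_X+\Lambda_j$. Since $\Lambda_j\subseteq2^{-Q}B_X$, we have $|E|\le(1+\gamma)|B_X|$ and $\tau_X|E|\le(1+2\eps^2)|X^1|$. Consequently
\[\Pr[\rho(x_0)<\eta\tau_X]\le2\eta,\qquad\sum_{z\in E}(\tau_X-\rho(z))\le2\eps^2|X^1|.\]
The second inequality gives $\Pr[\rho(x_0)<(1-\eps)\tau_X]\le2\eps$. The same estimates hold for $y_0$. Hence a stage aborts with probability at most $6\eta$, and \eqref{eq:succ1} fails with probability at most $4\eps$.

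The same description shows that any event concerning $(x_0,y_0)$ has probability at most $O(\gamma)$ plus twice its probability under the uniform measure on $(t_X+B_X)\times(t_Y+B_Y)$.

\smallskip\noindent\textbf{Most scales are flat.}
Let $z$ be the sum of the coordinates of a uniform point of $(t_X+B_X)\times(t_Y+B_Y)$. Its law is invariant, up to $O(\gamma)$, under shifts from $\Lambda_1$. Put
\[\psi(t)=\ln(2^{-2m}+t),\qquad\Phi_i=\E_z\psi(h_i(z)),\]
so that $|\Phi_i|=O(m)$. We have $\E_{w\in\Lambda_{j-1}}\delta_j(z+w)=h_{j-1}(z)+O(\gamma)$. By concavity of $\psi$ and shift invariance, the quantity
\[J_j(z)=\psi(\delta_j(z))-\E_{u,v\in\Lambda_j}\psi(h_{j+2}(z+u+v))\]
satisfies $\E_zJ_j(z)\le\Phi_{j-1}-\Phi_{j+2}+O(2^{2m}\gamma)$. This telescopes over the $m^2$ values of $j$, and so $\E_{j,z}J_j(z)=O(1/m)$.

Pinsker's inequality gives $-\E\ln\xi\ge\frac12(\E|\xi-1|)^2$ for every positive random variable $\xi$ of mean one. Thus $J_j(z)\ge0$ always, and $J_j(z)\ge\eps^2/8$ whenever the inequality in \eqref{eq:succ2} fails. This failure has probability $O(1/m)$ under the uniform measure, and hence also in our process.

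\smallskip\noindent\textbf{Choosing an outcome.}
Given the past, each stage succeeds with probability at least $1/2$. The process therefore ends in success except with probability $2^{-2m}+12m\eta\le\eps\kappa/16$.

For a successful outcome, let $\tilde a$ and $\tilde s$ be the densities of $A$ and of the original container on the final rectangle. The random point is conditionally uniform in that rectangle, so
\[\E[\one_{\mathrm{success}}\,\tilde a]\ge(1-\eps/16)\kappa,\qquad\E[\one_{\mathrm{success}}\,\tilde s]\le\kappa/\alpha.\]
Hence some successful outcome has $\tilde a\ge(1-\eps/4)\alpha\tilde s+\eps\kappa/8$. Take $A'=A\cap(X^2\times Y^2)$ and $B_i=\Lambda_{j+i}$ for this outcome.

The bounds on $\alpha'$ and $\kappa'$ are immediate. The bound on $a'$ follows from \eqref{eq:sides}, and it implies \ref{c2}. We have already checked \ref{c1}. Finally, Lemma~\ref{lem:crude} gives $\delta\ge\kappa'/5\ge2^{-2m}$, so \eqref{eq:succ2} implies \eqref{eq:flat}. \qed

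\section{Density Increment}\label{sec:increment}

\begin{proposition}\label{prop:step}
Suppose that $\log|G|\ge R^9$ and that $Z\subseteq G$ has size at most $\ell$. Consider a flat configuration with $\alpha\ge2^{-\ell-1}$ and $\kappa\ge\eps2^{-m}/8$. Then there is a position $(A',X',Y',D',2^{-Q}B_3)$ of one of the following types.
\begin{enumerate}[label=(\roman*)]
\item\label{inc} $A'\subseteq A$, with $\alpha'\ge(1+\eps)\alpha$, $\kappa'\ge2^{-O(\ell^3)}\kappa$, and $\lambda'\ge2^{-O(m^3)}a$.
\item\label{move} $A'\subseteq A^{[d]}$ for some $d\notin Z$, with $\alpha'=\Omega(\alpha^3)$, $\kappa'=\Omega(\kappa^3)$, and $\lambda'=\Omega(a^3)$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Put
\[p=2m,\qquad\zeta_1=2^{-\ell^3}\alpha\delta,\qquad\zeta_2=2^{-m^3}\alpha M.\]
By Lemma~\ref{lem:crude} we have $\alpha\delta\ge\kappa/5$ and $\alpha M\ge a/4$. In particular $2^{-p}=o(\alpha\delta)$, and errors of size $O(\gamma)$ are smaller than $\zeta_2$.

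\subsection{The absence of an increment}
A \emph{small box} is a translate of $B_3\times B_3$. We may assume that for every small box $b$ and every $S'=S(X',Y',D')$ with $X'\subseteq X$, $Y'\subseteq Y$, and $D'\subseteq D$,
\begin{equation}\label{eq:noinc}
\mu_b(A\cap S')\le(1+\eps)\alpha\,\mu_b(S')+\zeta_1\mu_b(X'\times Y')+\zeta_2.
\end{equation}
Indeed, if this fails, restrict $A\cap S'$ to $b$, and restrict $X'$ and $Y'$ to the sides of $b$. The resulting position has $\alpha'\ge(1+\eps)\alpha$, $\kappa'\ge\zeta_1$, and $\lambda'\ge\zeta_2/4$, so it has type \ref{inc}.

Fix a base point $(x,y)$. Let $u,v\in B_1$ and $w\in B_2$ be independent and uniform, and define
\[\pi_0=(x+u,\,y+v),\qquad\pi_1=(x+u,\,y-u+w),\qquad\pi_2=(x-v+w,\,y+v).\]
With $d=w-u-v$, we have $\pi_1=\pi_0+(0,d)$ and $\pi_2=\pi_0+(d,0)$. From now on $\Pr$ refers to $(u,v,w)$.

For $e_1,e_2\in B_3$, the substitution
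\begin{equation}\label{eq:subst}
(u,v,w)\longmapsto(u+e_1,\ v+e_2,\ w+e_1+e_2)
\end{equation}
translates each $\pi_i$ by $(e_1,e_2)$ and preserves $d$. It changes the law of $(u,v,w)$ by $O(\gamma)$. Averaging \eqref{eq:noinc} over the small boxes centered at $\pi_i$ therefore gives
\begin{equation}\label{eq:noinc2}
\Pr[\pi_i\in A\cap S']\le(1+\eps)\alpha\Pr[\pi_i\in S']+\zeta_1\Pr[\pi_i\in X'\times Y']+2\zeta_2.
\end{equation}

Let
\[U=B_1\cap(X-x),\qquad V=B_1\cap(Y-y),\qquad W=B_2\cap(D-x-y).\]
We write $\mu$ for the measure of a subset of $U$ or $V$ within $B_1$, and of a subset of $W$ within $B_2$. Thus $\mu(U)\le\tau_X$, $\mu(V)\le\tau_Y$, and $\mu(W)=h(x+y)$. Also put
\[\tau_X^*=(2+10\eps)\tau_X-\mu(U),\qquad\tau_Y^*=(2+10\eps)\tau_Y-\mu(V),\qquad\Delta=\E_{u,v}|h(x+y+u+v)-\delta|.\]

\begin{lemma}\label{lem:faces}
For every base point and all $U'\subseteq U$ and $W'\subseteq W$,
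\begin{align}
\Pr[\pi_1\in A,\ u\in U',\ w\in W']&\le(1+\eps)\alpha\tau_Y^*\mu(U')\mu(W')+\zeta_1\tau_Y\mu(U')+3\zeta_2,\label{eq:face1}\\
\Pr[\pi_0\in S,\ u\in U']&\le3\tau_Y(\delta\mu(U')+\tau_X\Delta)+O(\gamma),\label{eq:face0S}\\
\Pr[\pi_0\in A,\ u\in U']&\le5\alpha\delta\tau_Y\mu(U')+4\alpha\tau_X\tau_Y\Delta+3\zeta_2.\label{eq:face0}
\end{align}
The same bounds hold after interchanging $(X,U,u,\pi_1)$ with $(Y,V,v,\pi_2)$.
\end{lemma}

\begin{proof}
Take $X'=x+U'$, $Y'=Y$, and $D'=x+y+W'$. Lemma~\ref{lem:upper}, applied to $\one_Y(y-u+w)$, gives $\Pr[\pi_1\in S']\le\tau_Y^*\mu(U')\mu(W')+O(\gamma)$. Averaging over $w$ gives $\Pr[\pi_1\in X'\times Y]\le\tau_Y\mu(U')$. Now \eqref{eq:face1} follows from \eqref{eq:noinc2}.

For \eqref{eq:face0S}, replace $(u,v)$ by $(u+u',v-u'+z)$, where $u'\in B_3$ and $z\in B_2$ are uniform. For fixed $u$ and $v$, Lemma~\ref{lem:upper} gives
\begin{multline*}
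\E_{u',z}\one_{X'}(x+u+u')\one_D(x+y+u+v+z)\one_Y(y+v+z-u')\\
\le3\tau_Y\,\mu_{x+u+B_3}(X')\,h(x+y+u+v)+O(\gamma).
\end{multline*}
The factor $\mu_{x+u+B_3}(X')$ is at most $\tau_X$ and has mean $\mu(U')+O(\gamma)$. Using $h\le\delta+|h-\delta|$ proves \eqref{eq:face0S}. Finally, \eqref{eq:face0} follows from \eqref{eq:noinc2} with $D'=D$, together with \eqref{eq:face0S} and $\zeta_1\le\alpha\delta$.
\end{proof}

\subsection{Finding a good base point}
Call a base point \emph{typical} if
\[\mu(U)\ge(1-\sqrt\eps)\tau_X,\qquad\mu(V)\ge(1-\sqrt\eps)\tau_Y,\qquad|\mu(W)-\delta|\le\sqrt\eps\delta,\qquad\Delta\le\sqrt\eps\delta.\]
By \ref{c1}, flatness, and shift invariance, the averages over base points satisfy
\begin{equation}\label{eq:means}
\E(\tau_X-\mu(U))\le2\eps\tau_X,\quad\E(\tau_Y-\mu(V))\le2\eps\tau_Y,\quad\E|\mu(W)-\delta|\le\eps\delta,\quad\E\Delta\le2\eps\delta.
\end{equation}
So a proportion $1-o(1)$ of the base points are typical.

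\begin{lemma}\label{lem:container}
We have $s\ge(1-o(1))M$.
\end{lemma}

\begin{proof}
Fix a typical base point. For $w\in B_2$, $w'\in B_3$, and $v\in B_1$, let
\[F_1(w,v)=\one_X(x-v+w)/\tau_X,\qquad F_2(w',v)=\one_Y(y+v+w')/\tau_Y.\]
We apply Lemma~\ref{lem:product} with $\sigma=2\sqrt\eps$, so that $k=O(m)$. The row means are at least $1-\sigma$ by shift invariance.

The expansion of $\|\tau_XF_1\|_{G(2,k)}^{2k}$ is an average of a product of $2k$ indicators $\one_X(x-v_j+w_i)$. Fixing all other variables, Lemma~\ref{lem:upper} replaces any one of them by $\tau_X^*$ with error $O(\gamma)$. Hence
\[\|\tau_XF_1\|_{G(2,k)}^{2k}\le(\tau_X^*)^{2k}+2^{O(k)}\gamma.\]
Since $\tau_X^*\le(1+\sqrt\eps+10\eps)\tau_X$ and $\tau_X^{2k}\ge2^{-O(mq)}$, we get $\|F_1\|_{G(2,k)}\le1+\sigma$. The same holds for $F_2$. Lemma~\ref{lem:product} now gives
\begin{multline*}
\E_{v,w,w'}\one_X(x-v+w)\one_Y(y+v+w')\one_D(x+y+w+w')\\
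\ge(1-o(1))\tau_X\tau_Y\big(\mu(W)-2^{-p}-O(\gamma)\big)\ge(1-o(1))M.
\end{multline*}
The left side is nonnegative at every base point, and its average is $s+O(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:base}
There is a typical base point for which
\[\Pr[\pi_0\in A]\ge\alpha M/2\qquad\text{and}\qquad\Pr[\pi_i\in A]\ge(1-o(1))\alpha M\quad(i=1,2).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:container}, each $\Pr[\pi_i\in A]$ has average $a+O(\gamma)\ge(1-o(1))\alpha M$ over base points. By \eqref{eq:face1},
\[\Pr[\pi_1\in A]\le L,\qquad\text{where }L=(1+\eps)\alpha\tau_X\tau_Y^*\mu(W)+\eps\alpha M.\]
From \eqref{eq:means} we get $\E[(\tau_Y-\mu(V))\mu(W)]\le3\eps\tau_Y\delta$, so $\E L\le(1+o(1))\alpha M$. By Markov's inequality, $L-\Pr[\pi_1\in A]=o(\alpha M)$ for a proportion $1-o(1)$ of the base points. At typical base points $L\ge(1-o(1))\alpha M$. Thus the required bound for $\pi_1$ holds at a proportion $1-o(1)$ of the base points, and likewise for $\pi_2$.

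By \eqref{eq:face0} we always have $\Pr[\pi_0\in A]\le6\alpha M+4\alpha\tau_X\tau_Y\Delta$, and the last term has average $o(\alpha M)$. Therefore $\Pr[\pi_0\in A]\ge\alpha M/2$ at a proportion at least $1/12-o(1)$ of the base points. Some base point has all the stated properties.
\end{proof}

We fix this base point for the rest of the section.

\subsection{Counting corners}

\begin{lemma}\label{lem:count}
We have $\Pr[\pi_0,\pi_1,\pi_2\in A]\ge\alpha^3M^2/7$.
\end{lemma}

\begin{proof}
Define $F_1(u,w)=\one_A(\pi_1)$ on $U\times W$ and $F_2(v,w)=\one_A(\pi_2)$ on $V\times W$. Put $k=\lceil p/(2\theta)\rceil$. We claim that
\begin{equation}\label{eq:grid}
\|F_1\|_{G(2,k)}\le(1+\theta)\alpha\tau_Y.
\end{equation}

The function $F_1$ is supported on $\mathcal{T}=\{(u,w)\in U\times W:y-u+w\in Y\}$. Put $\tau=\min\{\tau_Y^*,1-\gamma\}$, so that $\tau=(1+o(1))\tau_Y$. Then $\mathcal{T}$ is $(\tau,\sqrt\gamma)$-spread. This is trivial if $\tau=1-\gamma$, and otherwise follows from Lemma~\ref{lem:upper} on dividing by $\mu(U)\mu(W)\ge2^{-O(q)}$.

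If \eqref{eq:grid} fails, apply Theorem~\ref{thm:sift} to $F_1/4$ with
\[\beta=\frac{(1+\theta)\alpha\tau_Y}{4\tau}\in[\alpha/8,1/2].\]
This is permitted because $k\log(2/\beta)\log(2/\tau)=O(m\ell q)\le q^2$. We obtain weights $f$ on $U$ and $g$ on $W$ with $\E f\ge2^{-O(m^2\ell^2)}$ and $\E g\ge2^{-O(\ell^2)}$, for which the weighted mean of $F_1$ is at least $(1+\theta/2)\alpha\tau_Y$.

On the other hand, apply \eqref{eq:face1} to independent random sets $U'$ and $W'$ with inclusion probabilities $f$ and $g$. This shows that the same weighted mean is at most
\[(1+\eps)\alpha\tau_Y^*+\frac{\zeta_1\tau_Y}{\mu(W)\E g}+\frac{3\zeta_2}{\mu(U)\mu(W)\E f\,\E g}=(1+o(1))\alpha\tau_Y,\]
by the choice of $\zeta_1$ and $\zeta_2$. This contradiction proves \eqref{eq:grid}.

Next let $U^-$ be the set of rows of $F_1$ with mean less than $(1-\theta)\alpha\tau_Y$, and let $U^+=U\setminus U^-$. Lemma~\ref{lem:base} and \eqref{eq:face1}, applied to $U^+\times W$, give
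\[(1-o(1))\alpha M\le\alpha\tau_Y\delta\big(\mu(U^+)+(1-\theta)\mu(U^-)\big)+o(\alpha M).\]
Hence $\mu(U^-)=o(\tau_X)$. Restricting $F_1$ to $U^+\times W$ multiplies its grid norm by at most $(|U|/|U^+|)^{1/k}=1+o(1)$. Define $V^-$ and $V^+$ in the same way from $F_2$; the symmetric estimates hold for them.

Apply Lemma~\ref{lem:product}, with $\sigma=2\theta$, to the restrictions of $F_1/(\alpha\tau_Y)$ and $F_2/(\alpha\tau_X)$. It gives
\begin{equation}\label{eq:codegree}
\E_{w\in W}F_1(u,w)F_2(v,w)\ge\alpha^2\tau_X\tau_Y/2
\end{equation}
for all $(u,v)\in U^+\times V^+$ outside a set whose measure in $B_1\times B_1$ is at most $2^{-p}\tau_X\tau_Y=o(\alpha M)$. By \eqref{eq:face0} and its symmetric form, the pairs with $u\in U^-$ or $v\in V^-$ contribute $o(\alpha M)$ to $\Pr[\pi_0\in A]$.

Thus, with probability at least $\alpha M/3$, we have both $\pi_0\in A$ and \eqref{eq:codegree}. Since $\mu(W)=(1+o(1))\delta$, the lemma follows.
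\end{proof}

\subsection{Passing to the next position}
Lemma~\ref{lem:count} says that $\Pr[\pi_0\in A^{[d]}]\ge\alpha^3M^2/7$. We compare this with the corresponding probabilities for the new container \eqref{eq:closed} and the new rectangle. These are
\begin{align*}
\Pr[\pi_0\in S^{[d]}]&=\E\,\one_S(x+u,y+v)\one_W(w)\,\one_X(x-v+w)\one_Y(y-u+w),\\
\Pr[\pi_0\in X_d\times Y_d]&=\E\,\one_U(u)\one_V(v)\,\one_X(x-v+w)\one_Y(y-u+w).
\end{align*}
In each line, fix $u$ and use Lemma~\ref{lem:upper} to replace $\one_X(x-v+w)$ by $3\tau_X$. Then fix $v$ and replace $\one_Y(y-u+w)$ by $3\tau_Y$. As $\Pr[\pi_0\in S]\le4M$ by \eqref{eq:face0S}, we obtain
\[\Pr[\pi_0\in S^{[d]}]=O(M^2),\qquad\Pr[\pi_0\in X_d\times Y_d]=O(\tau_X^2\tau_Y^2).\]
Also $|B_2|\ge2^{-4R^8}|G|$, so $\Pr[d\in Z]\le|Z|/|B_2|\le\gamma$.

Let $b$ be the small box centered at $\pi_0$. The substitution \eqref{eq:subst} preserves $d$. Hence, up to $O(\gamma)$, the three probabilities involving $\pi_0$ are the expectations of $\mu_b(A^{[d]})$, $\mu_b(S^{[d]})$, and $\mu_b(X_d\times Y_d)$. For a small constant $c>0$, there is therefore a choice of $b$ and $d\notin Z$ with
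\[\mu_b(A^{[d]})\ge c\alpha^3\big(\mu_b(S^{[d]})+\delta^2\mu_b(X_d\times Y_d)+M^2\big).\]

Take $A'=A^{[d]}\cap b$ and $D'=D_d$, and let $X'$ and $Y'$ be the intersections of $X_d$ and $Y_d$ with the sides of $b$. By \eqref{eq:closed} this is a position, and
\[\alpha'\ge c\alpha^3,\qquad\kappa'\ge c\alpha(\alpha\delta)^2=\Omega(\kappa^3),\qquad\lambda'\ge c\alpha(\alpha M)^2/4=\Omega(a^3).\]
It has type \ref{move}, and Proposition~\ref{prop:step} is proved. \qed

\section{Completing the Proof}\label{sec:finish}

\subsection{Builder's strategy}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Take $\ell=\lceil C_03^T\log r\rceil$ for a large constant $C_0$; no implied constant below depends on $C_0$. Since $R$ is a fixed power of $\ell$, the hypothesis gives $\log|G|\ge R^9$ if $C$ is large enough.

Builder maintains a position whose first entry is the current set of the game. She begins with $(G^2,G,G,G,G)$, regarding $G$ as a Bohr set of rank and radius one. Cutter's move divides each density by at most $r$. Builder then applies Proposition~\ref{prop:pseudo} followed by Proposition~\ref{prop:step}, with $Z=Z_t$. From an admissible position, this replaces the Bohr set by an $R^3$-refinement and gives one of the following:
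\begin{enumerate}[label=(\roman*)]
\item a subset of the current set, with
\[\alpha'\ge(1+\eps/2)\alpha,\qquad\kappa'\ge2^{-O(\ell^3)}\kappa,\qquad\lambda'\ge2^{-O(m^3)}\lambda;\]
\item a legal move, with
\[\alpha'=\Omega(\alpha^3),\qquad\kappa'=\Omega(\kappa^3),\qquad\lambda'\ge2^{-O(m^2)}\lambda^3.\]
\end{enumerate}
She repeats this until the second outcome occurs, and then makes that move. Since $2^{-\ell}\le\alpha\le1$, there are $O(\ell)$ repetitions in a round.

It remains to check that every position reached is admissible. Let $\alpha_t,\kappa_t,\lambda_t$ be the densities after round $t$. As long as all earlier positions are admissible,
\begin{align*}
\log(1/\alpha_t)&\le3\log(1/\alpha_{t-1})+O(\log r),\\
\log(1/\kappa_t)&\le3\log(1/\kappa_{t-1})+O(\ell^4),\\
\log(1/\lambda_t)&\le3\log(1/\lambda_{t-1})+O(\ell m^3).
\end{align*}
The same bounds hold for the intermediate positions of round $t$. As $3^T\le\ell$, the three logarithms are $O(3^T\log r)$, $O(\ell^5)$, and $O(\ell^2m^3)$. For large $C_0$ these are at most $\ell$, $m$, and $q$, respectively. The Bohr set is always an $O(T\ell R^3)$-refinement of $G$, so it has rank at most $R^4$ and radius at least $2^{-R^4}$. Admissibility follows by induction.
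\end{proof}

\subsection{Coloring bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the argument of Graham and Solymosi \cite{GS06}, as in \cite[Section~8]{JLLOS}. Suppose that $\chi:G^3\to[r]$ has no monochromatic corner. By Theorem~\ref{thm:game}, Builder wins the $(r,r)$-corner game. We play as Cutter against her winning strategy.

Put $c_1=0$ and $c_{t+1}=c_t-d_t$. In round $t$, give each $(x,y)\in A_{t-1}$ the color $\chi(x,y,c_t-x-y)$. Let $A_t'$ be a largest color class, and call its color $i_t$. Take $Z_t=\{c_t-c_j:1\le j\le t\}$, which forces $c_1,\dots,c_{r+1}$ to be distinct.

Let $(x,y)\in A_t$ and $j\le t$, and put $e=d_j+\dots+d_t=c_j-c_{t+1}\ne0$. Repeated use of $A_n\subseteq(A_n')^{[d_n]}$ and $A_n'\subseteq A_{n-1}$ shows that
\[(x,y),\ (x+e,y),\ (x,y+e)\in A_j'.\]
With $z=c_{t+1}-x-y$, this says that $(x,y,z+e)$, $(x+e,y,z)$, and $(x,y+e,z)$ all have color $i_j$. Therefore $\chi(x,y,z)\ne i_j$.

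It follows that $i_1,\dots,i_r$ are distinct. Since $A_r$ is nonempty, it also follows that some point of $G^3$ has none of these $r$ colors, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:patterns}]
First consider an $r$-coloring of $[K]^3$. Split $[K]$ into two intervals of size at most $\lceil K/2\rceil$, and refine the coloring by recording the interval of each coordinate. Identify $[K]$ with $\mathbb{Z}/K\mathbb{Z}$. If $K\ge2^{2^{Cr}}$ for a suitable $C$, then Theorem~\ref{thm:main} with $8r$ colors gives a monochromatic corner modulo $K$. Its three integer differences are nonzero, congruent modulo $K$, and smaller than $K/2$ in absolute value. They are therefore equal, and we have a monochromatic corner in $[K]^3$.

Now let $\mathcal{P}=\{p_0,p_1,p_2,p_3\}$. If $N\ge C_{\mathcal P}K$, then a translate of the map
\[(x,y,z)\longmapsto x(p_1-p_0)+y(p_2-p_0)+z(p_3-p_0)\]
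sends $[K]^3$ into $[N]^n$. It takes a corner with difference $d$ to a translate of $d\mathcal{P}$. Apply the first paragraph to the pulled-back coloring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nof}]
This is the reduction of \cite{CFL83}. A nondeterministic protocol of cost $b$ expresses the set of inputs with sum $N$ as a union of at most $2^b$ cylinder intersections. Here a cylinder intersection is an intersection of four subsets of $[N]^4$, where membership in the $i$th does not depend on the $i$th coordinate.

Let $K=\lfloor N/4\rfloor$. Color $(x,y,z)\in[K]^3$ by one of these cylinder intersections which contains $(x,y,z,N-x-y-z)$. Suppose that there is a monochromatic corner with difference $d\neq0$, and put $w=N-x-y-z$. Then one cylinder intersection contains
\[(x+d,y,z,w-d),\quad(x,y+d,z,w-d),\quad(x,y,z+d,w-d),\quad(x,y,z,w).\]
The input $(x,y,z,w-d)$ differs from the $i$th of these only in the $i$th coordinate, so it lies in the same cylinder intersection. This is impossible, as its sum is $N-d$. By the first paragraph of the previous proof, $2^b=\Omega(\log\log K)$.
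\end{proof}

\end{document}
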